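# Sharp Gaussian decay and regularity of the density of states of single Landau levels broadened by Gaussian random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a charged particle in the plane which is confined to an arbitrary Landau level and subject to a homogeneous Gaussian random potential. Under positivity and isotropy assumptions, Hupfer, Leschke and Warzel bounded its density of states by a Gaussian and conjectured the true decay rate. We prove this conjecture by matching pointwise upper and lower bounds, with a weaker positivity assumption and without isotropy. For every Gaussian potential which broadens the level at all, we show that the integrated density of states is continuous and, away from the band centre, Hölder continuous of every order below one. An example shows that the density of states can be unbounded at the centre.

## I. INTRODUCTION

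Electrons in a plane and in a strong perpendicular magnetic field occupy highly degenerate Landau levels, which disorder broadens into bands. If the mixing of levels is neglected, a single band is described as follows. Fix the field strength $B>0$ and the level index $l\in\mathbb N_0$. Let $P$ be the projection in $L^2(\mathbb R^2)$ with kernel

$$P(x,y)=\frac B{2\pi}\exp\Big[\frac{iB}2(x_2y_1-x_1y_2)-\frac B4|x-y|^2\Big]\,L_l\Big(\frac B2|x-y|^2\Big),$$

where $L_l$ is the Laguerre polynomial. The unit vectors $\psi_x:=\sqrt{2\pi/B}\,P(\cdot,x)$ span $\mathcal H:=PL^2(\mathbb R^2)$. Given a Gaussian random potential $V$ with covariance function $C$, the *restricted Hamiltonian* and its *density-of-states measure* are

$$H:=PVP,\qquad \nu(I):=\mathbb E\langle\psi_0,1_I(H)\psi_0\rangle .$$

The Lebesgue density $w$ of $\nu$, if it exists, is the *density of states*. The *band width* $\sigma$ and the *decay energy* $\Gamma$ are defined by

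$$\sigma^2:=\int E^2\,\nu(dE),\qquad \Gamma^2:=\sup_{\varphi\in\mathcal H,\ \|\varphi\|=1}\mathbb E\langle\varphi,V\varphi\rangle^2 .$$

They obey $\sigma^4/C(0)\le\Gamma^2\le\sigma^2\le C(0)$, see [1,2]. If $\sigma=0$, then $H=0$ almost surely.

Wegner [3] computed $w$ for white noise and $l=0$. For general $C$, arguments of Broderix, Heldt and Leschke [2] show that the *integrated* tails of $\nu$ are Gaussian with variance $\Gamma^2$. Hupfer, Leschke and Warzel [1] proved that $w$ exists and is bounded if a suitable convolution $C*\mu$ is non-negative. If $C*\mu$ is also spherically symmetric, they obtained $w(E)\le c\exp(-E^2/2C(0))$. In the second remark after their Theorem 2 they conjectured that the true decay is

$$\lim_{|E|\to\infty}\frac{\ln w(E)}{E^2}=-\frac1{2\Gamma^2}.\tag{1}$$

Unless $V$ is spatially constant, $\Gamma^2$ is strictly smaller than $C(0)$.

Related results concern unrestricted Schrödinger operators. The Wegner estimates in [4,5] allow sign-changing Gaussian covariances, but still rely on a non-negative convolution of $C$. For Anderson models, Lifshitz-type upper bounds on the density itself are proved in [6], and locally uniform positive lower bounds in [7–9].

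Theorem 1 below proves (1) for a class containing all potentials treated in [1]. One might hope that $\sigma>0$ alone implies a bounded density obeying (1). Example 2 disproves this, and Theorem 2 establishes regularity without any positivity assumption. We leave open whether $\nu$ is absolutely continuous for *every* covariance with $\sigma>0$, and whether (1) then holds.

## II. THE DENSITY OF STATES OF A BROADENED LANDAU LEVEL

### A. The random potential and the restricted Hamiltonian

Throughout, $V$ is a real, centred, homogeneous and jointly measurable Gaussian field with continuous covariance function. Its spectral representation is

$$V(x)=\int e^{ik\cdot x}Z(dk),\qquad C(x)=\mathbb E\,V(x)V(0)=\int e^{ik\cdot x}\widetilde C(dk).$$

We write $[g]:=PgP$ for a function $g$. By Proposition 1 of [1], $H=[V]$ is almost surely essentially self-adjoint on the Schwartz space, and

$$\mathbb E\langle\varphi,1_I(H)\varphi\rangle=\nu(I)\|\varphi\|^2,\qquad\varphi\in\mathcal H.\tag{2}$$

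In particular, every $\varphi$ with $VP\varphi\in L^2$ lies in the domain of $H$. The measure $\nu$ is even.

We also use the standard formula

$$[e^{ik\cdot x}]=f(k)W_k,\qquad f(k):=e^{-|k|^2/4B}L_l(|k|^2/2B).$$

The $W_k$ are Weyl operators. Up to the sign convention for $k_2$, one may identify $\mathcal H$ with $L^2(\mathbb R)$ so that

$$(W_k\phi)(y)=e^{ik_2(y+k_1/2B)}\phi(y+k_1/B).\tag{3}$$

The measure $m:=f^2\widetilde C$ has total mass $\sigma^2$.

The *Cameron–Martin space* $\mathcal K$ consists of the functions $u(x)=\mathbb E[\xi_uV(x)]$, where $\xi_u$ lies in the closed real span of the variables $V(x)$. Its norm is $\|u\|_{\mathcal K}^2=\mathbb E\,\xi_u^2$. Equivalently, $u$ is real and $u(x)=\int e^{ik\cdot x}g(k)\widetilde C(dk)$, with $\|u\|_{\mathcal K}=\|g\|_{L^2(\widetilde C)}$. These functions are continuous and bounded by $\sqrt{C(0)}\|u\|_{\mathcal K}$, and the norm is translation invariant. By duality,

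$$\Gamma=\sup\{\|[u]\|:\ \|u\|_{\mathcal K}\le1\}.\tag{4}$$

If $\|u\|_{\mathcal K}=1$, then $V=U+\lambda u$, where $\lambda=\xi_u$ is standard Gaussian and independent of the field $U$.

Positive constants $c$ may change from line to line. They depend only on $B$, $l$, $C$ and on auxiliary parameters fixed in the argument at hand.

### B. Sharp Gaussian decay

**Theorem 1.** *Suppose that*

(P) *$\mathcal K$ contains a function $u\ge0$, $u\ne0$.*

*Then $\Gamma>0$, and $\nu$ has a bounded density $w$. For almost every $E$ with $|E|\ge2$,*

$$w(E)\le\exp\Big(-\frac{E^2}{2\Gamma^2}+c|E|\sqrt{\ln|E|}\Big).\tag{5}$$

*For every $\epsilon>0$ there is $c_\epsilon<\infty$ such that, for almost every $E\in\mathbb R$,*

$$w(E)\ge\exp\Big(-(1+\epsilon)\frac{E^2}{2\Gamma^2}-c_\epsilon\Big).\tag{6}$$

*In particular, (1) holds outside a Lebesgue null set.*

**Remarks.** (1) The hypothesis of Theorem 1 in [1] implies (P): take $u=C*\mu$ and $\xi_u=\int V\,d\mu$.

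(2) Condition (P) also holds if the absolutely continuous part of $\widetilde C$ has a density $s$ with $1/s$ integrable near $k=0$. For $u$ one takes the square of a real Schwartz function with small Fourier support. This covers every integrable $C$ with $\int C\neq0$.

(3) For $l=0$ and $C(x)=C(0)e^{-|x|^2/2\tau^2}$ one has $\Gamma^2=C(0)B\tau^2/(B\tau^2+2)$, see [2]. The exponent in (5) then exceeds that of [1] by the factor $1+2/B\tau^2$.

### C. Regularity without positivity

**Theorem 2.** *Let $V$ be any Gaussian random potential with $\sigma>0$.*

1. *The measure $\nu$ has no atoms. Hence any given energy is almost surely not an eigenvalue of $H$ on $\mathcal H$.*
2. *For every $\delta>0$ and every compact $J\subset\mathbb R\setminus\{0\}$, one has $\nu(I)\le c|I|^{1-\delta}$ for all intervals $I\subset J$.*
3. *If $C$ is integrable, then $\nu$ is absolutely continuous.*
4. *Suppose that for some $\alpha<2$ the support of $\widetilde C$ can be covered by $O(r^{-\alpha})$ discs of radius $r$ as $r\downarrow0$. Then $\nu$ is absolutely continuous, $w\in C^\infty(\mathbb R\setminus\{0\})$, and*
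$$\limsup_{|E|\to\infty}E^{-2}\ln w(E)\le-\frac1{2\Gamma^2}.$$

**Example 1.** For the Bessel covariance $C(x)=C(0)J_0(\sqrt2|x|/\tau)$, which is excluded from the theorems of [1], $\widetilde C$ lives on a circle. So either $L_l(1/B\tau^2)=0$ and $H=0$, or all conclusions of part 4 hold.

**Example 2.** For any $l$ and $B$, choose $a>0$ with $a^2/2B$ larger than all zeros of $L_l$, and put $s=a/B$. Let $m$ be the sum of the uniform probability measures on the two segments $\{\pm a\}\times[-\pi/s,\pi/s]$. Since $f$ has no zero there, $\widetilde C:=m/f^2$ is an admissible spectral measure, and $\sigma^2=2$. By (3),

$$(H\phi)(y)=h(y)\phi(y+s)+\overline{h(y-s)}\,\phi(y-s),$$

where $h$ is a circular complex Gaussian process with

$$\mathbb E\,h(y)\overline{h(0)}=\frac{\sin(\pi y/s)}{\pi y/s}.$$

Hence the $h(y+js)$, $j\in\mathbb Z$, are independent standard complex Gaussians. Their phases can be gauged away. Taking $\phi$ supported in $[0,s)$ in (2), we find that $\nu$ is the expected spectral measure of a Jacobi matrix with zero diagonal and i.i.d. off-diagonal entries distributed as $|h(0)|$.

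This is Dyson's chain [10]. Theorem 1.1 of [11] states that, for i.i.d. entries $a_j$ with $v=\operatorname{Var}\ln|a_j|<\infty$, this measure gives $(-\epsilon,\epsilon)$ the mass $(v+o(1))/\ln^2\epsilon$. Thus

$$\nu((-\epsilon,\epsilon))=\frac{\pi^2/24+o(1)}{\ln^2\epsilon},\qquad\epsilon\downarrow0.$$

The density exists by part 4, but it is unbounded, and $\nu$ obeys no Hölder estimate at $0$. So (P) cannot be dropped from the boundedness assertion of Theorem 1, and $E=0$ must be excluded in parts 2 and 4 of Theorem 2.

## III. PROOF OF THE SHARP GAUSSIAN DECAY

The proof has two ingredients, both under assumption (P). They are established in Subsections C and D.

**Proposition 1.** *One has $\nu(I)\le c|I|$ for all Borel sets $I$. If $E\ge2$ and $I\subset[E,\infty)$, then $\nu(I)\le|I|\exp(-E^2/2\Gamma^2+cE\sqrt{\ln E})$.*

**Proposition 2.** *For every $\epsilon>0$ there is $c_\epsilon$ such that, for all $E\in\mathbb R$ and all Borel sets $I\subset(E-1,E+1)$, one has $\nu(I)\ge|I|\exp(-(1+\epsilon)E^2/2\Gamma^2-c_\epsilon)$.*

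**Proof of Theorem 1.** By (4) and (P), $\Gamma>0$. The other claims follow from the two propositions, the symmetry of $\nu$ and Lebesgue differentiation. ∎

### A. Spectral averaging from both sides

Let $L$ be self-adjoint and $A\ge0$ bounded. For a vector $\chi$, let $|\chi|_A\in[0,\infty]$ be the least constant such that $|\langle\chi,\phi\rangle|\le|\chi|_A\|A^{1/2}\phi\|$ for all $\phi$. If $A=[u]$ with $u>0$, the Cauchy–Schwarz inequality gives

$$|Pg|_A\le\|u^{-1/2}g\|,\qquad g\in L^2(\mathbb R^2).\tag{7}$$

Part (a) of the next lemma is the spectral averaging of Combes and Hislop [12]. Part (b) is a converse for approximate eigenvectors.

**Lemma 1.** (a) *For every Borel set $I$,*
$$\int_{\mathbb R}\|1_I(L+\lambda A)\chi\|^2d\lambda\le|\chi|_A^2\,|I|.$$

(b) *Let $\varphi$ be in the domain of $L$, with $\langle\varphi,A\varphi\rangle=1$. Suppose $|(L-z)\varphi|_A\le\rho<\infty$ for all complex $z$ with $|z-E|\le1$. Then, for all Borel sets $I\subset(E-1,E+1)$,*
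$$\int_{-4\rho}^{4\rho}\|1_I(L+\lambda A)A\varphi\|^2d\lambda\ge\tfrac14|I|.$$

**Proof.** Let $\operatorname{Im}z>0$ and $F(\lambda):=\langle\chi,(L+\lambda A-z)^{-1}\chi\rangle$. This function is bounded and analytic in $\operatorname{Im}\lambda\le0$, where $\operatorname{Im}F\ge0$. Poisson's formula gives, for $s>0$,

$$s\operatorname{Im}F(-is)=\frac1\pi\int\frac{s^2}{\lambda^2+s^2}\operatorname{Im}F(\lambda)\,d\lambda.\tag{8}$$

Put $G:=(L-isA-z)^{-1}$. Since $s\|A^{1/2}G\chi\|^2\le\operatorname{Im}\langle\chi,G\chi\rangle\le|\chi|_A\|A^{1/2}G\chi\|$, we have

$$|\langle\chi',G\chi\rangle|\le|\chi'|_A|\chi|_A/s.\tag{9}$$

Letting $s\to\infty$ in (8) gives $\pi^{-1}\int\operatorname{Im}F\le|\chi|_A^2$. Stieltjes inversion yields (a).

For (b) take $\chi=A\varphi$, so that $|\chi|_A=1$. The identity $\varphi=G(L-z)\varphi-isG\chi$ gives

$$1=\langle\chi,G(L-z)\varphi\rangle-isF(-is).$$

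By (9), $s\operatorname{Im}F(-is)\ge1-\rho/s$ when $|z-E|\le1$. Choose $s=2\rho$. The region $|\lambda|>4\rho$ contributes at most $1/5$ to (8), so

$$\frac1\pi\int_{-4\rho}^{4\rho}\operatorname{Im}F(\lambda)\,d\lambda\ge\frac12-\frac15>\frac14 .$$

Stieltjes inversion proves (b). ∎

To apply the lemma we need strictly positive elements of $\mathcal K$. Put $b_R(x):=R^{-2}(1+|x|/R)^{-3}$.

**Lemma 2.** *Under (P) there are $u_R\in\mathcal K$, $R\ge1$, with $u_R\ge b_R$ and $\|u_R\|_{\mathcal K}\to0$ as $R\to\infty$.*

**Proof.** If $\widetilde C(\{0\})>0$, the constants lie in $\mathcal K$ and $u_R=R^{-2}$ will do. Otherwise take $u=\int e^{ik\cdot x}g\,d\widetilde C$ from (P). Since $b_R(x-y)\ge(1+|y|)^{-3}b_R(x)$, we have $b_R*u\ge c\,b_R$. Moreover,

$$\|b_R*u\|_{\mathcal K}^2=\int|\hat b_1(Rk)|^2|g(k)|^2\,\widetilde C(dk)\to0$$

by dominated convergence. Take $u_R=c^{-1}b_R*u$. ∎

### B. High moments

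This subsection requires only $\sigma>0$. Write $|P(x,y)|=\kappa(x-y)$. The function $\kappa$ decays faster than any exponential. Regarded as an operator on $L^2(\mathbb R^2)$, $H$ has a kernel obeying

$$|H(x,y)|\le\int\kappa(x-x')|V(x')|\kappa(x'-y)\,dx'.\tag{10}$$

Let $\chi_R$ be the indicator function of the disc $|x|\le R$, where $R\ge1$, and put

$$H_R:=\chi_RH\chi_R,\qquad Y_R:=\sup_{|x|\le R}\int|H(x,y)|e^{|x-y|}dy.$$

By (10), $Y_R\le c\max_j\int e^{-|j-x|}|V(x)|dx$, where $j$ runs over $\mathbb Z^2\cap\{|j|\le R+1\}$. Jensen's inequality therefore gives

$$\mathbb E\exp(Y_R^2/c)\le cR^2.\tag{11}$$

**Lemma 3.** *For $p\in\mathbb N$ let $\psi^{(p)}:=H^p\psi_0$. Then*

$$\big(\mathbb E\|\psi^{(p)}\|^2\big)^{1/2}+\int\big(\mathbb E|\psi^{(p)}(x)|^2\big)^{1/2}dx\le S_p:=c\,p^2\Big(\Gamma\sqrt{2p/e}+c\sqrt{\ln(1+p)}\Big)^p.$$

**Proof.** The Schur test and (11) give $\mathbb E\|H_R\|\le\mathbb EY_R\le c\sqrt{\ln(1+R)}$. The norm $\|H_R\|$ is the supremum of $|\langle P\chi_R\phi,VP\chi_R\phi\rangle|$ over unit vectors $\phi$. The variables inside the modulus are centred Gaussians of variance at most $\Gamma^2$. Gaussian concentration [13] gives

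$$\mathbb P(\|H_R\|>\mathbb E\|H_R\|+t)\le e^{-t^2/2\Gamma^2}.$$

By integration and Stirling's formula,

$$(\mathbb E\|H_R\|^{2p})^{1/2p}\le\mathbb E\|H_R\|+\Gamma(2^pp!)^{1/2p}\le\Gamma\sqrt{2p/e}+c\sqrt{\ln(1+R)}.\tag{12}$$

Next, write $\psi^{(p)}(x)-(H_R^p\psi_0)(x)$ as an integral of products of $p$ kernels along polygonal paths from $0$ to $x$. Only paths with a vertex outside the disc contribute, and these have length at least $(R+|x|)/2$. By (10), the $L^{2p}(\mathbb P)$-norm of $H(x,y)$ is at most $c\sqrt p\,e^{-3|x-y|}$. The inequalities of Minkowski and Hölder give

$$\big(\mathbb E|\psi^{(p)}(x)-(H_R^p\psi_0)(x)|^2\big)^{1/2}\le(cp)^{p/2}e^{-R-|x|}.$$

The same path estimate shows inductively that $\psi_0$ lies in the domain of $H^p$.

Take $R=p^2$, so that the last bound is at most $ce^{-|x|}$. Since $H_R^p\psi_0$ is supported in the disc, (12) and the Cauchy–Schwarz inequality finish the proof. ∎

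For $E\ge2$ and $p=\lceil E^2/2\Gamma^2\rceil$ we obtain

$$\sqrt{p+1}\,\frac{S_p^2}{E^{2p}}\le c\,p^5e^{-p}\Big(1+\frac{c\sqrt{\ln E}}E\Big)^{2p}\le\exp\Big(-\frac{E^2}{2\Gamma^2}+cE\sqrt{\ln E}\Big).\tag{13}$$

By Markov's inequality, the right side also bounds $\nu([E,\infty))$.

### C. The upper bound

**Proof of Proposition 1.** Let $\gamma$ be the standard Gaussian density and $q$ a polynomial of degree at most $p$. The function $\phi=q\sqrt\gamma$ lies in the span of the first $p+1$ eigenfunctions of $-\partial_\lambda^2+\lambda^2/4$. Hence $\|\phi'\|^2\le(p+1)\|\phi\|^2$, and $\|\phi\|_\infty^2\le\|\phi\|\|\phi'\|$ gives

$$\sup_\lambda|q(\lambda)|^2\gamma(\lambda)\le\sqrt{p+1}\int|q|^2\gamma .\tag{14}$$

Fix $x$ and put $u:=u_1(\cdot-x)/\|u_1\|_{\mathcal K}$, with $u_1$ from Lemma 2. Decompose $V=U+\lambda u$. By (7), $|\psi_x|_{[u]}\le c$ uniformly in $x$. Conditioning on $U$ and applying Lemma 1(a) gives $\nu(I)\le c|I|$.

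For fixed $U$, the number $\psi^{(p)}(x)$ is a polynomial in $\lambda$ of degree at most $p$. So (14) and Lemma 1(a) also give

$$\mathbb E\big[|\psi^{(p)}(x)|^2\,\|1_I(H)\psi_x\|^2\big]\le c\sqrt{p+1}\,|I|\;\mathbb E|\psi^{(p)}(x)|^2 .$$

Now $\psi^{(p)}=\sqrt{B/2\pi}\int\psi^{(p)}(x)\psi_x\,dx$. For $I\subset[E,\infty)$, Minkowski's inequality and Lemma 3 yield

$$\nu(I)\le E^{-2p}\,\mathbb E\|1_I(H)\psi^{(p)}\|^2\le c\sqrt{p+1}\,S_p^2E^{-2p}|I|.$$

The claim follows from (13). ∎

### D. The lower bound

The supremum defining $\Gamma$ need not be attained. The following bound state takes the place of a maximizer.

**Lemma 4.** *There is $\beta>0$ such that, for all large $R$, there exist $h\in\mathcal K$ with $\|h\|_{\mathcal K}\le1$, a number $\Gamma'>\Gamma$, and $0\ne\varphi\in\mathcal H$ with*

$$[h+\beta b_R]\varphi=\Gamma'\varphi,\qquad(1+|x|)^{3/2}\varphi\in L^2 .$$

**Proof.** By (4), choose $h$ in the unit ball of $\mathcal K$ and a unit vector $\phi$ such that $K:=[h]$ obeys $\langle\phi,K\phi\rangle\ge\Gamma-R^{-2}$. Then $\|K\|\le\Gamma$ and $|K(x,x')|\le ce^{-|x-x'|}$.

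We use the IMS localization argument. Let $\theta$ be smooth, real, $L^2$-normalized and supported in the unit disc, and put $\theta_y(x):=R^{-1}\theta((x-y)/R)$. Then

$$\int\theta_y(x)\theta_y(x')\,dy=1+O(|x-x'|^2/R^2).$$

By the Schur test, $\int\langle\theta_y\phi,K\theta_y\phi\rangle dy\ge\Gamma-c_1R^{-2}$ with $c_1$ independent of $R$, while $\int\|\theta_y\phi\|^2dy=1$. So some unit vector $g$ supported in a disc of radius $R$ obeys $\langle g,Kg\rangle\ge\Gamma-c_1R^{-2}$. After a magnetic translation of $g$ and a translation of $h$, the disc is centred at $0$.

Since $\langle g,Kg\rangle\le\Gamma\|Pg\|^2$, we have $\|g-Pg\|\le c/R$. Therefore $\langle g,[b_R]g\rangle\ge R^{-2}/16$ for large $R$. With $\beta=32c_1$, the spectrum of $K+\beta[b_R]$ reaches beyond $\Gamma$. As $[b_R]$ is compact, there is an eigenvalue $\Gamma'>\Gamma$, with eigenvector

$$\varphi=\beta(\Gamma'-K)^{-1}Pb_R\varphi .$$

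Let $\omega(x):=(1+\delta|x|)^{3/2}$. The Schur test shows that $\omega P\omega^{-1}$ is bounded and that $\|\omega K\omega^{-1}\|\le\Gamma+c\delta<\Gamma'$ for small $\delta$. Since $\omega b_R$ is bounded, the Neumann series gives $\omega\varphi\in L^2$. ∎

**Proof of Proposition 2.** Fix a large $R$. Take $u=u_R$ from Lemma 2, $A=[u]$, and $h,\Gamma',\varphi$ from Lemma 4, normalized by $\langle\varphi,A\varphi\rangle=1$. The number $a:=\|u^{-1/2}\varphi\|$ is finite. By Chebyshev's inequality, the event

$$\Omega_0:=\big\{\|u^{-1/2}V\varphi\|\le3\sqrt{C(0)}\,a,\quad|\xi_h|\le3,\quad|\xi_u|\le3\|u\|_{\mathcal K}\big\}$$

has probability at least $2/3$.

Put $t:=E/\Gamma'$ and $L:=H+t[h]$. Then

$$(L-z)\varphi=P(V-t\beta b_R+E-z)\varphi .$$

Since $b_R\le u$, we have $\|u^{-1/2}b_R\varphi\|\le1$. By (7), the hypothesis of Lemma 1(b) holds on $\Omega_0$ with

$$\rho:=\beta|t|+a\big(1+3\sqrt{C(0)}\big).$$

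For $|\lambda|\le4\rho$ let $v:=th+\lambda u$. Then $\|v\|_{\mathcal K}\le N:=|t|+4\rho\|u\|_{\mathcal K}$, and $|\xi_v|\le3N$ on $\Omega_0$. Equation (2) and the Cameron–Martin formula [13] give

$$\begin{aligned}\nu(I)\|A\varphi\|^2&=\mathbb E\Big[e^{-\xi_v-\|v\|_{\mathcal K}^2/2}\,\|1_I(L+\lambda A)A\varphi\|^2\Big]\\&\ge e^{-3N-N^2/2}\,\mathbb E\big[1_{\Omega_0}\|1_I(L+\lambda A)A\varphi\|^2\big].\end{aligned}$$

Averaging over $|\lambda|\le4\rho$ and applying Lemma 1(b), we obtain

$$\nu(I)\ge\frac{e^{-3N-N^2/2}}{48\rho\|A\varphi\|^2}\,|I|.$$

Here $\rho\le c_R(1+|E|)$ and $N\le(1+4\beta\|u_R\|_{\mathcal K})|E|/\Gamma+c_R$. It remains to choose $R$ so large that $(1+4\beta\|u_R\|_{\mathcal K})^2<1+\epsilon$. ∎

## IV. PROOF OF THE REGULARITY RESULTS

Below, $\|\cdot\|_q$ denotes the Schatten (quasi-)norm.

### A. Absence of atoms

We adapt the subharmonicity argument of Herman [14]. Let $P_n$ project onto the first $n$ angular-momentum eigenfunctions in $\mathcal H$, and let $\operatorname{tr}$ be the normalized trace on its range. Proposition 2 of [1] and its proof supply two facts:

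- the expected eigenvalue distribution of $P_nVP_n$ converges weakly to $\nu$;
- $\|P_ng(P-P_n)\|_1\le o(n)\sup|g|$ for bounded functions $g$.

**Proof of Theorem 2, part 1.** If $m(\{0\})>0$, then $V$ contains an independent constant Gaussian summand. So $\nu$ is a convolution with a Gaussian and has no atoms.

Otherwise take $k_0\ne0$ in the support of $m$ and a small disc $D$ around it, disjoint from $-D$. Write $V=V_0+\zeta+\bar\zeta$, where $\zeta(x):=\int_De^{ik\cdot x}Z(dk)$ is circular Gaussian and independent of $V_0$. Put

$$T:=P_n\zeta P_n,\qquad M(s):=T+sP_n(V_0-E)P_n+s^2T^*.$$

For $|s|=1$, the matrix $\bar sM(s)$ has the law of $P_n(V-E)P_n$. By the Cauchy–Binet formula, $\det(M(s)^*M(s)+\epsilon^2)$ is a sum of squared moduli of polynomials in $s$. Its logarithm is thus subharmonic, and

$$\mathbb E\operatorname{tr}\ln\big((P_n(V-E)P_n)^2+\epsilon^2\big)\ge\mathbb E\operatorname{tr}\ln(T^*T+\epsilon^2).\tag{15}$$

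Expand $\mathbb E\operatorname{tr}(T^*T)^j$ by Wick's rule. By the second fact above, its limit as $n\to\infty$ is a sum of $j!$ integrals with respect to $m^{\otimes j}$ over $D^j$. Each integrand is a product of Weyl operators whose wave vectors cancel in pairs. It is therefore a phase, and tends uniformly to $1$ as $D$ shrinks to $k_0$. So the moments of $T^*T/m(D)$ approach $j!$, which determine the exponential law.

Given $\delta>0$, we may consequently fix $D$ so that the expected fraction of eigenvalues of $T^*T$ below $\delta m(D)$ is at most $2\delta$ for all large $n$. For $0<\epsilon<1$, the right side of (15) is then at least $4\delta\ln\epsilon-c$, with $c$ independent of $\epsilon$.

The second moments of $P_nVP_n$ are bounded by $\sigma^2$. So the left side of (15) converges to

$$\int\ln\big((E'-E)^2+\epsilon^2\big)\,\nu(dE')\le2\nu(\{E\})\ln\epsilon+c.$$

Letting $\epsilon\downarrow0$ gives $\nu(\{E\})\le2\delta$, hence $\nu(\{E\})=0$. The statement on eigenvalues follows by applying (2) to an orthonormal basis. ∎

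### B. Integrable covariance functions

**Proof of Theorem 2, part 3.** Here $\widetilde C$ has a continuous density $s$. By part 1 and symmetry, it suffices to show $\nu(S)=0$ for bounded Lebesgue null Borel sets $S\subset(0,\infty)$. Put $\varrho(x):=\langle\psi_x,1_S(H)\psi_x\rangle$.

Let $u$ be a real Schwartz function whose Fourier transform has compact support in $\{s>0\}$. Then $u\in\mathcal K$, and $A=[u]$ is trace class. The theorem of Birman and Solomyak [15] states that, for self-adjoint $L$, self-adjoint trace-class $A$ and $a<b$, the measure

$$I\mapsto\int_a^b\operatorname{Tr}\big(A1_I(L+\lambda A)\big)d\lambda$$

is absolutely continuous. Thus $\operatorname{Tr}(A1_S(L+\lambda A))=0$ for almost every $\lambda$. The decomposition $V=U+\lambda u/\|u\|_{\mathcal K}$ now shows that $\int u\varrho\,dx=0$ almost surely.

The function $v(x):=\mathbb E[\varrho(0)V(x)]$ lies in $\mathcal K$, say $v=\int e^{ik\cdot x}g(k)s(k)dk$. By homogeneity, $\int u(x)v(-x)dx=0$ for all $u$ as above. Hence $gs=0$ almost everywhere, and $v=0$.

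Finally, insert $H=\frac B{2\pi}\int V(x)|\psi_x\rangle\langle\psi_x|dx$ and translate the integrand by $-x$. This gives

$$\int_SE\,\nu(dE)=\mathbb E\langle\psi_0,H1_S(H)\psi_0\rangle=\mathbb E[V(0)\varrho(0)]=v(0)=0 .$$

So $\nu(S)=0$. ∎

### C. Smoothing by dilation

Klopp [16] handled sign-indefinite potentials by dilating all coupling constants. Hislop and Klopp [17] combined this with Schatten estimates for independent couplings. We replace independence by a count of the Gaussian variables relevant in a disc.

For $\eta=\operatorname{Im}z>0$ put

$$\phi_z(E):=\frac E{E-z},\qquad\Phi(z):=\int\phi_z\,d\nu=1+z\int\frac{\nu(dE)}{E-z}.$$

Let $n_R:=\|\chi_RP\|_2^2=BR^2/2$.

**Lemma 5.** *Fix $\epsilon,N>0$. Let $\mathcal N(R)$ be the number of squares of a grid with mesh $R^{-1-\epsilon}$ which meet $\operatorname{supp}\widetilde C\cap\{|k|\le R^\epsilon\}$. There is a random operator $\widetilde H_R=\sum_{a=1}^dg_aA_a$, with independent standard Gaussians $g_a$ and non-random self-adjoint trace-class $A_a$, such that*

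$$1\le d\le c(1+\mathcal N(R)),\qquad\mathbb E\|H_R-\widetilde H_R\|_1^2\le cR^{-N}.$$

*If $\Psi(z)$ denotes $\operatorname{Tr}\phi_z(\widetilde H_R)$ or $\langle\psi_0,\phi_z(\widetilde H_R)\psi_0\rangle$, then for each $K\in\mathbb N$*

$$|(z\partial_z)^K\mathbb E\Psi(z)|\le c_K\,d^{K/2}\big(\mathbb E|\Psi(z)|^2\big)^{1/2}.\tag{16}$$

**Proof.** For any field $U$,

$$\|\chi_R[U]\chi_R\|_1^2\le n_R\|[U]\chi_R\|_2^2.\tag{17}$$

The part of $V$ with $|k|>R^\epsilon$ contributes $n_R^2\,m(\{|k|>R^\epsilon\})$ to the expectation of the right side. This decays faster than any power of $R$.

In the remaining part, expand $e^{ik\cdot x}$ on each square about its centre, keep the terms of degree less than $D$, and take the real part. The resulting field is linear in at most $c_D\mathcal N(R)$ Gaussian variables, and it defines $\widetilde H_R$. The remainder $U$ obeys $\mathbb EU(x)^2\le C(0)(|x|R^{-1-\epsilon})^{2D}$. Hence

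$$\mathbb E\|[U]\chi_R\|_2^2\le\int\mathbb EU(x)^2\,\|\chi_RP(\cdot,x)\|^2dx\le cR^{2-2\epsilon D}.$$

A large $D$ proves the first claim.

Dilating $z$ by $e^s$ has the same effect on $\Psi$ as dilating $g$ by $e^{-s}$. For real $s$, therefore,

$$\mathbb E\Psi(e^sz)=\mathbb E[\Psi(z)p_s],\qquad p_s:=\exp\big(ds-(e^{2s}-1)|g|^2/2\big).$$

For small complex $s$ one has

$$\mathbb E|p_s|^2=e^{2d\operatorname{Re}s}(2\operatorname{Re}e^{2s}-1)^{-d/2}\le e^{cd|s|^2}.$$

Cauchy's estimate on a circle of radius proportional to $d^{-1/2}$ gives (16). ∎

**Lemma 6.** *Let $0<\eta\le1$, $0<q\le1$, $0<\delta<1$ and $N>0$. Then*

$$\big|\Phi(z)-n_R^{-1}\mathbb E\operatorname{Tr}\phi_z(H_R)\big|\le c|z|\,\eta^{-1-q}R^{-1}.\tag{18}$$

*If moreover $\eta\ge R^{-1+\delta}$, then*

$$\big|\Phi(z)-\mathbb E\langle\psi_0,\phi_z(H_R)\psi_0\rangle\big|\le c|z|R^{-N}.\tag{19}$$

**Proof.** By (2), $\mathbb E\operatorname{Tr}\chi_R\phi_z(H)\chi_R=n_R\Phi(z)$. Put $Q:=\chi_RH(1-\chi_R)$. The operator $H-Q-Q^*$ commutes with $\chi_R$ and equals $H_R$ on the disc.

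A self-adjoint rank-one perturbation with eigenvalue $\mu$ changes a resolvent in trace norm by at most

$$\min(2/\eta,|\mu|/\eta^2)\le2|\mu|^q\eta^{-1-q}.$$

Removing $Q+Q^*$ one eigenvalue at a time, we see that (18) follows from $\mathbb E\|Q\|_q^q\le cR$.

To prove this bound, let $1_j$ be the indicator function of the unit square centred at $j\in\mathbb Z^2$. Then $Q=\sum_jQ_j$ with

$$Q_j:=(\chi_RPV1_j)\,(1_jP(1-\chi_R)).$$

The first factor has norm at most $c\|V1_j\|_{L^2}\,e^{-(|j|-R)_+}$, and the second at most $ce^{-(R-|j|)_+}$. The $k$th singular value of $1_jP$ is at most $ce^{-k}$. Indeed, $[\chi_1]$ is diagonal in the angular-momentum basis, and its eigenvalues decay superexponentially. Taking the geometric mean of the two bounds on the singular values of the second factor gives

$$\mathbb E\|Q_j\|_q^q\le c\,e^{-q\,||j|-R|/2}.$$

Summation with $\|X+Y\|_q^q\le\|X\|_q^q+\|Y\|_q^q$, see [18], proves (18).

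For (19) we use the Combes–Thomas method [19]. By (11), the event $Y_R>R^{\delta/2}$ has probability smaller than any power of $1/R$. There the bound $1/\eta\le R$ on the resolvents suffices.

Off this event put $\beta:=R^{-1+\delta/2}/4$. The Schur test gives

$$\|e^{\beta|x|}H_Re^{-\beta|x|}-H_R\|\le2\beta Y_R\le\eta/2,$$

so that $\|e^{\beta|x|}(H_R-z)^{-1}\psi_0\|\le c/\eta$. The kernel of $H-H_R$ vanishes unless $|y|+|x-y|\ge R$. By (10), therefore,

$$\mathbb E\|(H-H_R)e^{-\beta|x|}\|_2^2\le c\beta^{-2}e^{-\beta R}.$$

Since $\beta R=R^{\delta/2}/4$, the resolvent identity yields (19). ∎

**Proof of Theorem 2, part 2.** We may assume that $\delta$ is small. Let $|z|$ lie in a compact subset of $(0,\infty)$, and let $\eta\le1/2$. Choose $R=\eta^{-1+\delta}$, $q=\delta$ and $\epsilon=\delta/4$. Then

$$d\le cR^{2+\delta}\le c\eta^{-2+\delta}.$$

By (18) and Lemma 5 with large $N$, the function $\Phi$ differs from $n_R^{-1}\mathbb E\operatorname{Tr}\phi_z(\widetilde H_R)$ by at most $c\eta^{-2\delta}$ on the disc of radius $\eta/2$ about $z$. By (17),

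$$\mathbb E|\operatorname{Tr}\phi_z(\widetilde H_R)|^2\le\eta^{-2}\,\mathbb E\|\widetilde H_R\|_1^2\le c\,n_R^2\eta^{-2}.$$

Cauchy's estimate and (16) give, for $K\ge2/\delta$,

$$|(z\partial_z)^K\Phi(z)|\le c\eta^{-K-2\delta}+c\eta^{-K+K\delta/2-1}\le c\eta^{-K-2\delta}.$$

For $\eta\ge1/2$ all these derivatives are bounded. Integrating $K$ times along the circles $|z|=\text{const}$, starting on the imaginary axis, yields $|\Phi(z)|\le c\eta^{-2\delta}$. Hence, for $E\in J$,

$$\nu([E-\eta,E+\eta])\le2\eta\operatorname{Im}\int\frac{\nu(dE')}{E'-E-i\eta}\le c\eta^{1-2\delta}.$$

Since $\delta$ is arbitrary, the claim follows. ∎

**Proof of Theorem 2, part 4.** For $\eta\le1/2$ choose $R=(2/\eta)^{1/(1-\delta)}$. If $\delta$ and $\epsilon$ are small, then

$$d\le cR^{\alpha(1+\epsilon)}\le c\eta^{-2\vartheta}\qquad\text{for some }0<\vartheta<1.$$

We repeat the preceding argument with (19) in place of (18), using $|\langle\psi_0,\phi_z(\widetilde H_R)\psi_0\rangle|\le1+|z|/\eta$. The approximation errors are now smaller than any prescribed power of $\eta$. For every $K$ we obtain

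$$|(z\partial_z)^K\Phi(z)|\le c(1+|z|)^{K+1}\min(\eta,1)^{-\vartheta K-1}.$$

Integrate along circles again. For $j<(1-\vartheta)K-1$ and $|z|\ge r>0$, the function $(z\partial_z)^j\Phi$ is bounded by $c(1+|z|)^{K+1}$ up to the real axis. As $K$ is arbitrary, $\nu$ has a smooth density $w$ on $\mathbb R\setminus\{0\}$, and each derivative of $w$ grows at most polynomially. By part 1, $\nu$ is absolutely continuous on all of $\mathbb R$.

On $I=[E,E+1]$, the Gagliardo–Nirenberg inequality gives

$$\sup_Iw\le c_j\Big(\nu(I)+\nu(I)^{j/(j+1)}\sup_I|w^{(j)}|^{1/(j+1)}\Big).$$

By the bound on $\nu([E,\infty))$ stated after (13),

$$\limsup_{E\to\infty}E^{-2}\ln w(E)\le-\frac j{j+1}\,\frac1{2\Gamma^2}.$$

Letting $j\to\infty$ and using the symmetry of $\nu$ completes the proof. ∎

## REFERENCES

1. T. Hupfer, H. Leschke and S. Warzel, "Upper bounds on the density of states of single Landau levels broadened by Gaussian random potentials," J. Math. Phys. **42**, 5626 (2001).
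2. K. Broderix, N. Heldt and H. Leschke, J. Phys. A **24**, L825 (1991).
3. F. Wegner, Z. Phys. B **51**, 279 (1983).
4. I. Veselić, "Lipschitz-continuity of the integrated density of states for Gaussian random potentials," arXiv:1012.0393.
5. M. Tautenhahn, "Wegner estimate for discrete Schrödinger operators with Gaussian random potentials," arXiv:1712.06377.
6. J.-M. Combes, F. Germinet and A. Klein, arXiv:1008.4817 and arXiv:1111.4674.
7. P. D. Hislop and P. Müller, "A lower bound for the density of states of the lattice Anderson model," arXiv:0705.1707.
8. A. Dietlein, M. Gebert, P. D. Hislop, A. Klein and P. Müller, arXiv:1606.01579.
9. M. Gebert, "A lower Wegner estimate and bounds on the spectral shift function for continuum random Schrödinger operators," arXiv:1807.10060.
10. F. J. Dyson, Phys. Rev. **92**, 1331 (1953).
11. M. Kotowski and B. Virág, "Dyson's spike for random Schroedinger operators and Novikov–Shubin invariants of groups," arXiv:1602.06626.
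12. J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).
13. M. A. Lifshits, *Gaussian Random Functions* (Kluwer, Dordrecht, 1995).
14. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
15. M. Sh. Birman and M. Z. Solomyak, J. Soviet Math. **3**, 408 (1975).
16. F. Klopp, Commun. Math. Phys. **167**, 553 (1995).
17. P. D. Hislop and F. Klopp, J. Funct. Anal. **195**, 12 (2002).
18. C. A. McCarthy, Israel J. Math. **5**, 249 (1967).
19. J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
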